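\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Triangles of extremal area in line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points in the plane spans at most $n$ triangles of maximum area. For arrangements of $n$ lines, the corresponding maximum $M(n)$ was only known to lie between a linear and a quadratic function of $n$.

We prove that neither is the true order of magnitude: $M(n)=\Omega(n\log n)$, and $M(n)=O(n^{2-c})$ for an absolute constant $c>0$. In particular, superlinearly many unit area triangles need not force a single larger triangle, which answers a question of Damásdi, Martínez-Sandoval, Nagy and Nagy in the negative. We also disprove their conjecture on minimum area triangles by exhibiting $n^2/5-O(n)$ such triangles, where about $n^2/6$ was predicted.
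\end{abstract}

\section{Introduction}

Among the distance problems that go back to Erdős \cite{E46}, those about the largest distance usually have the simplest answers. By the theorem of Hopf and Pannwitz, the diameter of $n$ planar points occurs at most $n$ times, see \cite{BMP}. The same happens in the area problems of Erdős and Purdy \cite{EP71}: Brass, Rote and Swanepoel \cite{BRS} proved that $n$ points span at most $n$ triangles of maximum area.

Damásdi, Martínez-Sandoval, Nagy and Nagy \cite{DMNN} asked what happens when points are replaced by lines. Three lines form a triangle if no two are parallel and they have no common point. We study three of their problems.

\begin{problem}\label{Pmax}
How large can the number $M(n)$ of maximum area triangles be in an arrangement of $n$ lines?
\end{problem}

\begin{problem}\label{Pmin}
How large can the number $m(n)$ of minimum area triangles be in an arrangement of $n$ lines?
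\end{problem}

\begin{problem}\label{Plarge}
If $n$ lines form $\phi(n)$ triangles of unit area, where $\phi(n)/n\to\infty$, how many triangles of larger area must they form?
\end{problem}

To our knowledge, the best previous bounds are those of \cite{DMNN}:
$$\tfrac75n-O(1)\le M(n)=O(n^2),\qquad \tfrac16n^2-O(n)\le m(n)\le \tfrac13 n^2 .$$
It was conjectured there that $M(n)=O(n^{1+\varepsilon})$ for every $\varepsilon>0$, and that the hexagonal grid, which gives the lower bound on $m(n)$, is optimal for large $n$. Our results are as follows.

\begin{theorem}\label{lower}
We have $M(n)=\Omega(n\log n)$, even for arrangements with no two lines parallel and no three concurrent. For infinitely many $n$,
$$M(n)\ge \tfrac19\, n\log_3 n .$$
\end{theorem}

\begin{theorem}\label{upper}
There is an absolute constant $c>0$ such that $M(n)=O(n^{2-c})$.
\end{theorem}

\begin{theorem}\label{minimum}
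We have $m(n)\ge 20\lfloor n/10\rfloor^2=n^2/5-O(n)$. Hence the hexagonal grid is not asymptotically optimal.
\end{theorem}

\begin{cor}\label{large}
There are arrangements of $n$ lines with $\Omega(n\log n)$ triangles of unit area and none of larger area. On the other hand, for a suitable constant $C$, any $n$ lines with $\phi\ge Cn^{2-c}$ unit area triangles form $\Omega(\phi/n^{4/3})$ larger triangles.
\end{cor}

Theorem \ref{lower} shows that the $\varepsilon$ in the conjecture on $M(n)$ cannot be dropped, and Theorem \ref{upper} is the first step towards it in the exponent. We do not settle that conjecture, and our proof gives no numerical value for $c$.

It is instructive to compare this with unit areas. There, $n$ lines can form $\Omega(n^2)$ triangles. Dumitrescu, Sharir and Tóth \cite{DST} proved the upper bound $O(n^{7/3})$, which was lowered to $O(n^{9/4+\varepsilon})$ in \cite{DMNN}. The quadratic examples consist of a few large parallel classes, and the area condition becomes an additive equation between their offsets. For points, Raz and Sharir \cite{RS} found quadratic examples on any three lines. The main step towards Theorem \ref{upper} is to show that lines with distinct slopes admit no such additive structure. This follows the general plan of Elekes and Szabó \cite{ES}, although our lines are not assumed to lie in any algebraic family. To locate the additive structure we use the proximity idea of Solymosi and Zahl \cite{SZ}.

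The construction behind Theorem \ref{lower} is a relative of the classical projected hypercube with $\Omega(n\log n)$ unit distances, see \cite{BMP}. The new difficulty is to prevent all the other triples from forming larger triangles. We achieve this by working next to a cusp of the curve of constant area.

Section 2 establishes a forbidden configuration for triangles of equal area. Section 3 contains the proofs of the four statements above; its two constructions can be read independently of Section 2. Section 4 lists some open questions.

\section{A forbidden configuration of equal area triangles}

\subsection{Cubes of triangles}

We identify a non-vertical line with the pair $(a,b)$ formed by its slope and its intercept. For $p=(\alpha,b_p)$, $q=(\beta,b_q)$ and $r=(\gamma,b_r)$, put
\begin{align*}
D(p,q,r)&=b_p(\beta-\gamma)+b_q(\gamma-\alpha)+b_r(\alpha-\beta),\\
V(p,q,r)&=(\alpha-\beta)(\beta-\gamma)(\gamma-\alpha).
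\end{align*}
Both expressions are invariant under cyclic permutations and change sign under transpositions. If the slopes are distinct, the three lines enclose the area
\begin{equation}\label{area}
\frac{D^2}{2|V|}.
\end{equation}
Over any field of characteristic zero, call the ordered triple $(p,q,r)$ \emph{good} if $D^2=V\neq0$. Thus the sides of a real triangle of area $1/2$ form a good triple when they are ordered so that $V>0$.

The next lemma is a dual form of the fact, used in \cite{DST,DMNN}, that the lines cutting a fixed area from an angle touch a hyperbola.

\begin{lemma}\label{conic}
If $(p,q)\ne(p',q')$, then at most four pairs $r$ make both $(p,q,r)$ and $(p',q',r)$ good. Their coordinates are algebraic over the field generated by the coordinates of $p,q,p',q'$.
\end{lemma}

\begin{proof}
Let $L$ be the affine function with $L(\alpha)=b_p$ and $L(\beta)=b_q$. For $r=(a,b)$ we have $D=(\alpha-\beta)(b-L(a))$, so the equation $D^2=V$ reads
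$$(b-L(a))^2+\frac{(a-\alpha)(a-\beta)}{\alpha-\beta}=0 .$$
This is an irreducible conic. It determines $L$, the set $\{\alpha,\beta\}$ and the difference $\alpha-\beta$, hence the ordered pair $(p,q)$. Now apply Bézout's theorem.
\end{proof}

An \emph{$s$-cube} is a collection of pairs $p_{jk},q_{ki},r_{ij}$, where $1\le i,j,k\le s$, such that
\begin{itemize}
\item[(C1)] $(p_{jk},q_{ki},r_{ij})$ is good for all $i,j,k$;
\item[(C2)] the slope of $p_{jk}$ changes whenever exactly one of its two indices is changed, and likewise for $q_{ki}$ and $r_{ij}$.
\end{itemize}

\begin{theorem}\label{nocube}
There is an integer $s\ge2$ such that no $s$-cube exists over $\mathbb C$.
\end{theorem}

\subsection{Reformulation in terms of algebraic functions}

Let $F$ be an algebraically closed field of characteristic zero, let $x,y,z$ be independent variables, and let $K$ be an algebraic closure of $F(x,y,z)$. We write $K_x$, $K_{xy},\dots$ for the algebraic closures of $F(x)$, $F(x,y),\dots$ in $K$. The partial derivatives $\partial_x,\partial_y,\partial_z$ extend uniquely to $K$.

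A \emph{moving triple} is a good triple with $p\in K_{yz}^2$, $q\in K_{zx}^2$ and $r\in K_{xy}^2$, whose slopes $\alpha,\beta,\gamma$ satisfy
$$\partial_y\alpha,\ \partial_z\alpha,\ \partial_z\beta,\ \partial_x\beta,\ \partial_x\gamma,\ \partial_y\gamma\ \neq\ 0 .$$

\begin{prop}\label{limit}
If $s$-cubes over $\mathbb C$ exist for every $s$, then a moving triple exists over some $F$.
\end{prop}

\begin{proof}
An ultraproduct of the given cubes contains a cube with indices $i,j,k\in\mathbb N$ over an algebraically closed field $F_0$ of characteristic zero.

Fix a non-principal ultrafilter on $\mathbb N$. Say that a property holds for almost all $(i,j,k)$ if, for almost all $i$, for almost all $j$, it holds for almost all $k$. This defines an ultrafilter on $\mathbb N^3$; let $F^*$ be the corresponding ultrapower of $F_0$. The three arrays define a good triple $(p,q,r)$ over $F^*$, with slopes $\alpha,\beta,\gamma$. Let $F_1,F_2,F_3\subset F^*$ consist of the classes of functions depending only on $i$, only on $j$, and only on $k$, respectively. These subfields are algebraically closed. We make three observations.

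First, $F_1,F_2,F_3$ are algebraically independent over $F_0$. Indeed, suppose that the classes of the functions $f_l(k)$ are linearly independent over $F_0$, and that $\sum_l g_l(i,j)f_l(k)=0$ almost always. Then every $g_l(i,j)$ vanishes for almost all $(i,j)$. So $F_3$ is linearly disjoint from $F_1F_2$. In the same way $F_2$ is linearly disjoint from $F_1$.

Second, $r$ is algebraic over $F_1F_2$. This follows from Lemma \ref{conic}, applied over $F^*$ to the classes of $(p_{j1},q_{1i})$ and $(p_{j2},q_{2i})$, which differ by (C2). Similarly $p$ is algebraic over $F_2F_3$, and $q$ over $F_3F_1$.

Third, $\gamma\notin F_1\cup F_2$. Write $\gamma_{ij}$ for the slope of $r_{ij}$. If $\gamma\in F_1$, then for some $i$ the value $\gamma_{ij}$ is the same for infinitely many $j$. If $\gamma\in F_2$, then there are $i\ne i'$ with $\gamma_{ij}=\gamma_{i'j}$ for almost all $j$. Both contradict (C2). Similarly $\alpha\notin F_2\cup F_3$ and $\beta\notin F_3\cup F_1$.

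Choose finite sets $B_l\subset F_l$, algebraically independent over $F_0$, so that $p$, $q$, $r$ are algebraic over $F_0(B_2,B_3)$, $F_0(B_3,B_1)$, $F_0(B_1,B_2)$, respectively. By the third observation, both $\beta$ and $\gamma$ have non-zero gradient with respect to the variables in $B_1$. After an $F_0$-linear change of these variables, one of them, say $x$, satisfies $\partial_x\beta\neq0$ and $\partial_x\gamma\ne0$. Choose $y\in B_2$ and $z\in B_3$ in the same way. Finally, let $F$ be the algebraic closure of the field generated over $F_0$ by all the remaining variables.
\end{proof}

\subsection{There are no moving triples}

We examine a moving triple at a place where two of its lines become parallel. There $V$ would like to have a simple zero, which is at odds with $V=D^2$. Odd valuations and the resulting sign changes of square roots are a familiar tool; they were recently applied to unit distances in \cite{OAI}.

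We use the following standard facts. Let $E$ be algebraically closed of characteristic zero, and let $\pi$ be transcendental over $E$. The field of Puiseux series in $\pi$ is an algebraic closure of $E((\pi))$. The algebraic closure of $E(\pi)$ embeds in it, and every valuation $v$ of that closure which is trivial on $E$ and has $v(\pi)=1$ is the order in $\pi$ under such an embedding. The derivation $d/d\pi$ over $E$ acts term by term. This has two consequences.
\begin{itemize}
\item[(P1)] If $v(f)>0$ and $v(df/d\pi)=0$, then $v(f)=1$.
\item[(P2)] A ring of Puiseux series on which $v\ge0$, and which is closed under $d/d\pi$, is contained in $E[[\pi]]$. Indeed, a fractional exponent would become negative after repeated differentiation.
\end{itemize}

\begin{lemma}\label{val}
Let $(p,q,r)$ be a moving triple. There is a valuation $v$ of $K$, trivial on $K_{yz}$ and on $K_{zx}$, with the following properties, where $\mu=\min\{0,v(\gamma)\}$.
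\begin{itemize}
\item[(a)] $v(\alpha-\beta)=1$ and $v(\gamma-\alpha)=v(\gamma-\beta)=\mu$. Also $v(\gamma-\delta)=\mu$ for every $\delta\in K_{yz}\setminus K_y$.
\item[(b)] $v(b_r)<\mu$.
\end{itemize}
Moreover, there is a pair $r'=(\gamma',b')\in K_{xy}^2$ with $r'\neq r$ and $\gamma'\notin K_x$, such that $(p,q,r')$ is good.
\end{lemma}

\begin{proof}
Put $E=K_{yz}$ and $\pi=\beta-\alpha$. Since $\partial_x\beta\ne0$, the element $\pi$ is transcendental over $E$, the field $K$ is algebraic over $E(\pi)$, and
$$\frac{d}{d\pi}=\frac1{\partial_x\beta}\,\partial_x .$$
Embed $K$ in the Puiseux series over $E$, and let $v$ be the order in $\pi$.

The constant terms of $z$ and $\beta$ are $z$ and $\alpha$. They are algebraically independent over $F$, because $\partial_y\alpha\ne0$. Hence $v$ is trivial on $F(z,\beta)$, and so on its algebraic closure $K_{zx}$. By (P2), $K_{zx}\subset E[[\pi]]$.

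We claim that $v$ is not trivial on $K_{xy}$. Suppose that it is. Then (P2) applies to the ring generated by $K_{yz}$, $K_{zx}$ and $K_{xy}$. This ring contains $D$, so
$$v(V)=1+v(\gamma-\alpha)+v(\gamma-\beta)$$
is even. The last two terms are non-negative, and since $v(\alpha-\beta)=1$, they are either both zero or both positive. By parity they are positive. The derivative of $\gamma-\alpha$ is $\partial_x\gamma/\partial_x\beta$, which has order zero, so $v(\gamma-\alpha)=1$ by (P1). We may also apply (P1) with $K_{zx}$ as the field of constants. The derivation is then $-(\partial_y\alpha)^{-1}\partial_y$, and it takes $\gamma-\beta$ to $-\partial_y\gamma/\partial_y\alpha$, again of order zero. So $v(\gamma-\beta)=1$ and $v(V)=3$, a contradiction.

If $v(\gamma)\ge0$, then the constant term of $\gamma$ lies in $K_y$. Otherwise it would be algebraically independent of $y$, and as above $v$ would be trivial on the algebraic closure $K_{xy}$ of $F(y,\gamma)$. Therefore $v(\gamma-\delta)=\mu$ for all $\delta\in E\setminus K_y$. If $v(\gamma)<0$, the same equality is immediate. Since $\alpha\notin K_y$ and $\beta=\alpha+\pi$, this proves (a).

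It follows that $v(D)=\mu+\frac12$. Write
$$D=(b_q-b_p)(\gamma-\alpha)-\pi(b_r-b_p).$$
As $b_q-b_p\in E[[\pi]]$, the first term does not have order $\mu+\frac12$. So the second term has order at most $\mu+\frac12$, that is, $v(b_r-b_p)\le\mu-\frac12$. Since $v(b_p)\ge0$, this gives (b).

Finally, the coordinates of $r$ cannot both lie in $E((\pi))$, for then $\mu$ and $v(D)$ would both be integers. Hence some automorphism $\sigma$ of the Puiseux field over $E((\pi))$ moves $r$. It fixes $E$ and $K_{zx}$ pointwise, so it fixes $p,q,x,y$ and maps each of $K_{xy}$ and $K_x$ onto itself. Take $r'=\sigma(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocube}]
Suppose the theorem is false. Proposition \ref{limit} gives a moving triple $(p,q,r)$. Let $r'=(\gamma',b')$ be as in Lemma \ref{val}, and put $D'=D(p,q,r')$ and $V'=V(p,q,r')$.

Now apply the lemma to $(r,p,q)$, with the variables in the order $(z,x,y)$. We get a valuation $v$, trivial on $K_{xy}$ and $K_{yz}$, and a number $\mu$ such that
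$$v(\gamma-\alpha)=1,\qquad v(\beta-\alpha)=v(\beta-\gamma)=v(\beta-\gamma')=\mu,\qquad v(b_q)<\mu .$$

Suppose first that $\gamma'\ne\gamma$. Then $v(\gamma'-\gamma)=0$, so $v(\gamma'-\alpha)=0$ and $v(V')=2\mu$. In
$$D'=b_p(\beta-\gamma')+b_q(\gamma'-\alpha)+b'(\alpha-\beta)$$
the middle term has order less than $\mu$, and the others have order at least $\mu$. Thus $v(D')<\mu$, contradicting $D'^2=V'$.

So $\gamma'=\gamma$ and $b'\ne b_r$. Then $V'=V$ and $D'\ne D$, whence $D'=-D$ and $2D=(b_r-b')(\alpha-\beta)$. This gives $v(D)=\mu$. But $v(V)=2\mu+1$, contradicting $D^2=V$.
\end{proof}

\section{New bounds on $m(n)$ and $M(n)$}

\subsection{Minimum area triangles}

We cut off the corners of the cells of a square grid.

\begin{proof}[Proof of Theorem \ref{minimum}]
Let $k=\lfloor n/10\rfloor$. Take the $6k$ lines $x=i$ and $y=j$ with integers $1\le i,j\le 3k$, and the $4k$ diagonal lines
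$$x-y=d,\qquad x+y=3k+1+d\qquad\bigl(d\in\mathbb Z+\tfrac12,\ |d|<k\bigr).$$
Add further lines $x=i$ with $i\in\mathbb Z$ until there are $n$ lines.

A horizontal, a vertical and a diagonal line form an isosceles right triangle whose legs have length in $\mathbb Z+\frac12$. Its area is at least $1/8$. Two perpendicular diagonals meet at a point of $(\frac12\mathbb Z)^2$. With an axis-parallel line at distance $h$ from this point they enclose the area $h^2$, which is either $0$ or at least $1/4$. So every triangle has area at least $1/8$.

A diagonal with parameter $d$ lies between two parallel lattice diagonals, which contain $3k-|d-\frac12|$ and $3k-|d+\frac12|$ of the points $(i,j)$. At each of these points it cuts off a triangle of area $1/8$. Since $\sum_d|d|=k^2$, the number of such triangles is at least
$$2\sum_d(6k-2|d|)=2(12k^2-2k^2)=20k^2 .$$
This is the claimed bound.
\end{proof}

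These triangles are congruent, and they are faces of the arrangement, since a line crossing a triangle cuts off a smaller one. So the same bound holds for the number of congruent triangular faces, studied by Zamfirescu \cite{Zam} and in \cite{DMNN}.

\subsection{Maximum area triangles: the lower bound}

Consider the three families of lines
\begin{align*}
\ell_1(t)&:\ y=15e^{2t}x+25e^t,\\
\ell_2(t)&:\ y=-6e^{2t}x+32e^t,\\
\ell_3(t)&:\ y=e^{2t}x-3e^t .
\end{align*}
At $t=0$ they form a triangle $\Delta$ of area $343/3$, whose vertices have abscissae $-2$, $1/3$ and $5$. For $\mathbf t=(t_1,t_2,t_3)$ near the origin, define
$$H(\mathbf t)=2\,\mathrm{Area}\bigl(\ell_1(t_1),\ell_2(t_2),\ell_3(t_3)\bigr)-\tfrac{686}{3},\qquad w(\mathbf t)=5t_1-8t_2+3t_3 .$$
The area preserving map $(x,y)\mapsto(e^{-u}x,e^uy)$ takes $\ell_i(t)$ to $\ell_i(t+u)$. Hence
\begin{equation}\label{shift}
H(t_1+u,t_2+u,t_3+u)=H(t_1,t_2,t_3).
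\end{equation}
The coefficients were chosen so that, modulo this symmetry, the region $H>0$ is the thin inside of a cusp.

\begin{prop}\label{cusp}
We have $H(\mathbf t)=-\frac76w(\mathbf t)^2+O(|\mathbf t|^3)$. Furthermore, for all small $u>0$ there is a point $\tau(u)=(\tau_1(u),\tau_2(u),\tau_3(u))$ such that
$$H(\tau(u))=0\qquad\text{and}\qquad \tau(u)=-u\,(8,5,0)+o(u).$$
\end{prop}

\begin{proof}
By \eqref{shift}, it suffices to expand $H$ at $t_3=0$. Put $e^{t_1}=1+X$ and $e^{t_2}=1+Y$. Then
\begin{align*}
-D&=686+1225X+784Y+525X^2+1260XY+168Y^2\\
&\qquad+480X^2Y+150XY^2,\\
V/3&=(7+12Y+6Y^2)(14+30X+15X^2)\\
&\qquad\cdot(7+10X+4Y+5X^2+2Y^2)\\
&=686+2450X+1568Y+3325X^2+5040XY+1456Y^2+\cdots .
\end{align*}
By \eqref{area} we have $H=\Phi/V$, where
$$\Phi=D^2-686\,V/3=-2401(5X-8Y)^2+\Phi_3(X,Y)+\cdots$$
and $\Phi_3$ is a cubic form. As $V=2058$ at the origin, the first statement follows.

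On the line $(X,Y)=(8u,5u)$ we have
\begin{align*}
-D&=686+13720u+88200u^2+183600u^3,\\
V/3&=686+27440u+450800u^2+3909600u^3+O(u^4),
\end{align*}
which gives $\Phi_3(8,5)=-686\cdot14400$. At $\mathbf t=(-8u,-5u,0)$ we have $5X-8Y=O(u^2)$, so for small $u>0$,
$$H(-8u,-5u,0)=4800u^3+O(u^4)>0 .$$
On the other hand, the first statement gives
$$H(-8u,-5u,u^{4/3})=-\tfrac{21}{2}u^{8/3}+O(u^3)<0.$$
Take for $\tau(u)$ a zero of $H$ on the segment between these two points.
\end{proof}

\begin{prop}\label{thin}
Take three distinct lines of the form $\ell_i(t)$ with $|t|\le\eta$, at least two of them from the same family. If $\eta$ is small enough, they form a triangle, and its area is $O(\eta)$.
\end{prop}

\begin{proof}
Regard $D$ and $V$ as polynomials in the three values of $e^t$. Let $\Pi$ be the product of the differences of these values over the pairs of lines belonging to the same family. Then $\Pi$ divides both $D$ and $V$, and $V/\Pi$ does not vanish at $(1,1,1)$. So the slopes are distinct, and the area is $O(|\Pi|)=O(\eta)$.

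If $\ell_i(0)=(a_i,b_i)$, then $\ell_i(t)$ and $\ell_i(t')$ meet at the abscissa $-b_i/(a_i(e^t+e^{t'}))$. Thus three lines of one family are not concurrent. For $i=1,2,3$ this abscissa is close to $-5/6$, $8/3$, $3/2$, respectively. So the intersection point is near the midpoint of a side of $\Delta$, and lies on no line of another family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $k\ge0$ and consider words of length $3k+1$ over the alphabet $\{1,2,3\}$. Let $W_i$ be the set of words in which the letter $i$ occurs $k+1$ times and the other two letters occur $k$ times each. Put $(d_1,d_2,d_3)=(8,5,0)$. For small $\varepsilon>0$, assign to a word $\omega$ the number
$$t(\omega)=\sum_{j=1}^{3k+1}\tau_{\omega_j}(100^j\varepsilon)=-\varepsilon\sum_{j=1}^{3k+1}d_{\omega_j}100^j+o(\varepsilon).$$
Here and below $k$ is fixed and $\varepsilon\to0$. Our arrangement consists of the lines $\ell_i(t(\omega))$ with $i\in\{1,2,3\}$ and $\omega\in W_i$. For small $\varepsilon$ the numbers $t(\omega)$ are distinct, so we get
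$$n_k=3\,\frac{(3k+1)!}{(k+1)!\,k!\,k!}$$
lines with distinct slopes. By Proposition \ref{thin}, no three are concurrent, and the triangles with two sides from one family are smaller than $\Delta$.

Now take $\omega\in W_1$, $\omega'\in W_2$, $\omega''\in W_3$, and put $\mathbf t=(t(\omega),t(\omega'),t(\omega''))$. Then
$$w(\mathbf t)=-\varepsilon\sum_j c_j100^j+o(\varepsilon),\qquad c_j=5d_{\omega_j}-8d_{\omega'_j}+3d_{\omega''_j}.$$
Suppose that some $c_j$ is non-zero. As $|c_j|\le64$ for all $j$, the sum is a non-zero integer. So $|w(\mathbf t)|\ge\varepsilon/2$, while $|\mathbf t|=O(\varepsilon)$. Proposition \ref{cusp} gives $H(\mathbf t)<0$ for small $\varepsilon$.

Suppose instead that every $c_j$ vanishes. The only solutions of $5(d-d')=3(d'-d'')$ in $\{8,5,0\}$ are the constant ones and $(d,d',d'')=(8,5,0)$. Hence the three words read $1,2,3$ on some set $J$ of positions, and agree elsewhere. The word $\omega$ then has $|J|$ more letters $1$ than $\omega'$, so $J$ consists of a single position $j$. Thus $\mathbf t$ differs from $\tau(100^j\varepsilon)$ by a multiple of $(1,1,1)$, and $H(\mathbf t)=0$ by \eqref{shift}.

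The triangles of the second kind are therefore exactly those of maximum area. Each choice of $\omega\in W_1$ and of one of its $k+1$ letters $1$ gives one of them. Since $n_k\le3^{3k+1}$, we obtain
$$M(n_k)\ge\frac{k+1}{3}\,n_k\ge\frac19\,n_k\log_3n_k .$$
For general $n\ge3$, take the least $k$ with $n_k\ge n$. Since $n_{k+1}\le27n_k$ for all $k$, we have $n_k\le 27n$. A random subset of $n$ lines keeps each maximum area triangle with probability bounded away from zero, so some subset keeps $\Omega(n\log n)$ of them.
\end{proof}

\subsection{Maximum area triangles: the upper bound}

We first remove parallel lines. When one side of a triangle is translated, the area \eqref{area} is a strictly convex function of the offset. So a line lying between two lines parallel to it supports no maximum area triangle, and may be deleted. From each remaining parallel pair keep one line at random. Every maximum area triangle survives with probability at least $1/8$.

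It therefore suffices to treat $n$ pairwise non-parallel lines. We may assume that none is vertical and that the maximum area is $1/2$. Let $T$ be the number of triangles of this area. Represent the lines by points on a circle, in the cyclic order of their directions. For a line $\ell$, let $G_\ell$ be the graph joining two other lines by a chord if they form a maximum area triangle with $\ell$. The splitting of $G_\ell$ in the next proof is taken from \cite{DMNN}, where the two parts are shown to be forests. We need to know how they sit on the circle.

\begin{prop}\label{noncross}
Each $G_\ell$ is the union of two graphs without crossing chords.
\end{prop}

\begin{proof}
For this proof, take $\ell$ as the $x$-axis and write the other lines as $x=x_i+y_iy$. The order of the $y_i$ is the cyclic order of directions, cut open at $\ell$. Lines $i$ and $j$ enclose with $\ell$ the area $(x_i-x_j)^2/(2|y_i-y_j|)$. Hence
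$$|x_i-x_j|\le\sqrt{|y_i-y_j|},$$
with equality exactly on the edges of $G_\ell$. Split the edges according to the sign of $(x_i-x_j)(y_i-y_j)$.

Suppose that two edges $ij$ and $kl$ of the same sign cross, with $y_i<y_k<y_j<y_l$. Let $e,f,g>0$ be the three consecutive gaps. Then
\begin{align*}
\sqrt{e+f}+\sqrt{f+g}&=|(x_j-x_i)+(x_l-x_k)|\\
&\le|x_l-x_i|+|x_j-x_k|\le\sqrt{e+f+g}+\sqrt f .
\end{align*}
Squaring twice gives $(e+f)(f+g)\le f(e+f+g)$, that is, $eg\le0$. This is a contradiction.
\end{proof}

A graph on $h$ points of a circle without crossing chords has at most $2h$ edges. So any $h$ vertices span at most $4h$ edges of $G_\ell$. Fix a maximal matching $N_\ell$ in each $G_\ell$, and put $S=\sum_\ell|N_\ell|$.

\begin{prop}\label{matching}
$T\le16S$.
\end{prop}

\begin{proof}
Call a pair $\{\ell,\ell'\}$ \emph{special} if $N_\ell$ covers $\ell'$ or $N_{\ell'}$ covers $\ell$. There are at most $2S$ special pairs. By maximality of the matchings, each side of a maximum area triangle forms a special pair with another side. Hence some side $\ell$ forms special pairs with both others. If $\ell$ lies in $h_\ell$ special pairs, this happens for at most $4h_\ell$ triangles. Thus $T\le4\sum_\ell h_\ell\le16S$.
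\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $s$ be as in Theorem \ref{nocube}, and put $B=\lceil40sn^2/S\rceil$. If $B>n$, then $S=O(n)$ and we are done. Otherwise divide the circle into $h\le2n/B$ arcs, each containing at most $B$ lines.

Fix $\ell$, and orient each edge of $N_\ell$ as $(p,q)$ so that $(p,q,\ell)$ is good. Its \emph{type} is the ordered pair of arcs containing $p$ and $q$. Contracting the arcs to points creates no crossings. By Proposition \ref{noncross}, at most $4h$ unordered pairs of distinct arcs are joined in $G_\ell$, so fewer than $10h$ types occur. Divide the edges of each type into groups of $s$, discarding fewer than $s$ edges per type. Over all $\ell$ we discard at most $10hsn\le S/2$ edges. Hence at least $S/(2s)$ groups are formed.

View a group $(p_1,q_1),\dots,(p_s,q_s)$ from $N_\ell$ as an edge of colour $\ell$ in a bipartite multigraph, joining the left vertex $(p_1,\dots,p_s)$ to the right vertex $(q_1,\dots,q_s)$. Each vertex is an $s$-tuple of distinct lines from one arc. Edges of the same colour are disjoint, because $N_\ell$ is a matching. By Lemma \ref{conic}, two vertices are joined by at most four edges. Keeping one edge from each multiple edge leaves a simple graph with at least $S/(8s)$ edges.

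In every arc with at least $s$ lines, choose independently and uniformly at random one such tuple as a left vertex and one as a right vertex. Each edge has both ends chosen with probability at least $B^{-2s}$. So for some choice the induced graph $\Gamma$ has at least
$$\frac{S}{8sB^{2s}}\ge\frac{5n^2}{B^{2s+1}}$$
edges. It has at most $n$ vertices on each side, and two vertices on the same side share no line.

Suppose that $\Gamma$ contains a complete bipartite graph with left vertices $P_1,\dots,P_s$ and right vertices $Q_1,\dots,Q_s$. Let $p_{jk}$ and $q_{ki}$ be the $k$th entries of $P_j$ and $Q_i$, and let $r_{ij}$ be the colour of the edge $P_jQ_i$. Condition (C1) holds by construction. Changing one index of $p_{jk}$, $q_{ki}$ or $r_{ij}$ changes the line, and hence its slope, so (C2) holds as well. This contradicts Theorem \ref{nocube}.

By the Kővári--Sós--Turán theorem \cite{KST}, a $K_{s,s}$-free graph on at most $2n$ vertices has $O(n^{2-1/s})$ edges. Therefore $B=\Omega(n^{c})$ with $c=1/(s(2s+1))$. Since $S\le n^2$, we have $B\le80sn^2/S$. So $S=O(n^{2-c})$, and Proposition \ref{matching} completes the proof.
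\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
For the first statement, rescale the arrangement of Theorem \ref{lower}. For the second, suppose that there are $N$ triangles of area greater than $1$, and delete one side of each. A line supports $O(n^{4/3})$ unit area triangles \cite[Theorem 2.2]{DMNN}, so $O(Nn^{4/3})$ of them are destroyed. The remaining ones have maximum area in the new arrangement. Thus $\phi=O(Nn^{4/3}+n^{2-c})$, which gives the claim when $C$ is large.
\end{proof}

\section{Discussion and open problems}

The gap between Theorems \ref{lower} and \ref{upper} is wide, and the conjecture $M(n)=O(n^{1+\varepsilon})$ remains open. Our construction uses one independent parameter for each point $\tau(u)$ of the cusp, and each parameter multiplies the number of lines by about three. To do substantially better with the same three families, one would need points of the curve $H=0$ whose coordinates satisfy many linear relations over $\mathbb Z$.

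\begin{problem}
Is $M(n)=\Theta(n\log n)$?
\end{problem}

The only step of the upper bound that is not explicit is Proposition \ref{limit}. Any admissible value of $s$ would give $c=1/(s(2s+1))$.

\begin{problem}
What is the smallest $s$ for which there is no real $s$-cube?
\end{problem}

It is noted in \cite{DMNN} that no quadratic construction is known for unit area triangles when parallel lines are forbidden. Theorem \ref{nocube} rules out the most natural source of one, namely a group law. Indeed, suppose that three sequences of lines $p(u),q(u),r(u)$, $u\in\mathbb Z$, each with distinct slopes, gave a good triple whenever the three parameters sum to zero. Then $p(j-k)$, $q(k-i)$ and $r(i-j)$ would form arbitrarily large cubes.

Finally, the constant in the minimum area problem now lies between $1/5$ and $1/3$.

\begin{problem}
Is $m(n)=(1/5+o(1))n^2$?
\end{problem}

\end{document}
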